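# Algebraic Index Codes for Random Side Information Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**—Lossless broadcasting to $n$ receivers is studied when each receiver wants one message and knows a random subset of the others. Scalar linear codes are known to need order $n/\log n$ transmissions, which clique covering achieves. Whether nonlinear codes can do better is a question of Lubetzky and Stav. That question is answered here for algebraic codes of arbitrary degree in every characteristic: their optimal length is also $\Theta(n/\log n)$. Over $\mathbb F_q$, this order is obtained for polynomial encoders with unrestricted decoders when $q$ is large, and for unrestricted encoders whose decoders solve equations of degree up to $q^{1-\epsilon}$. The latter class contains vector linear codes of unbounded block length. The bound is also extended to linear codes over valued division rings with commutative residue field, including free skew fields. The question for completely unrestricted codes remains open.

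## I. INTRODUCTION

In the index coding problem, a transmitter broadcasts to $n$ receivers. Each receiver wants one message and already knows the messages of its neighbors in a side information graph $G$. The shortest scalar linear code has length equal to the minrank of $G$ [1]. A simple linear code partitions the vertices into cliques and sends the sum of the messages in each. On a random graph of constant density this takes order $n/\log n$ transmissions, and no scalar linear code over any field has a smaller order [2], [3].

Linear codes are not optimal in general. Lubetzky and Stav [4] constructed graphs on which nonlinear codes are shorter by a factor $n^{1-o(1)}$, and asked for the optimal length on a random graph. The linear converse does not carry over, because it counts matrices with few parameters, while nonlinear codes have no such description. The standard converse for arbitrary codes is the independence number, which is only of order $\log n$.

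We study the nonlinear and noncommutative codes that can be built from algebraic operations. Three questions arise:

1. Can an encoder given by polynomials or algebraic functions, of any degree, improve on the order of clique covering?
2. If the encoder is arbitrary, how large must the degree of the decoding equations be before such an improvement is possible?
3. Can noncommuting coefficients improve a linear code?

In characteristic zero, question 1 reduces to the linear case by differentiation. This reduction fails in characteristic $p$, which is the case relevant to finite alphabets. A receiver can recover $x$ from $x^p$, although the derivative of $x^p$ is zero. Differentiation may therefore erase the coefficient of the very message that the receiver wants.

Our approach is to stop requiring that this coefficient survive. We solve an assignment problem to select a linearization in which the receivers are matched to *distinct* messages, not necessarily their own. On a random graph, such a matching already forces large rank. The results are as follows.

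- Every algebraic index code for a random graph has length $\Omega(n/\log n)$, uniformly over all fields and degrees. Clique covering is optimal in this class to within a factor $18+o(1)$.
- Below this length, a polynomial encoder of degree $\delta$ over $\mathbb F_q$ leaves some receiver with success probability at most $(n+1)\delta^{2\ell}/q$, where $\ell$ is the length. The decoders are unrestricted.
- For an arbitrary encoder, decoding equations of degree $\delta$ require length $\Omega((1-\log_q\delta)\,n/\log n)$, with an exponential strong converse. A substantial improvement on clique covering thus needs degree $q^{1-o(1)}$.
- The minrank of a random graph is $\Theta(n/\log n)$ over every valued division ring with commutative residue field.

These results do not settle the unrestricted question of [4]. In particular, they do not cover arbitrary nonlinear binary codes or arbitrary vector linear codes.

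Section II reviews earlier work and Section III collects the tools. Section IV defines the model and states the one property of random graphs that we use. Sections V and VI answer question 1, Section VII treats question 2, and Section VIII treats question 3. Section IX concludes, and the Appendix contains the counting argument.

## II. PRIOR WORK

Bar-Yossef, Birk, Jayram and Kol [1] showed that minrank characterizes linear codes and certain nonlinear ones. For random graphs, lower bounds of order $\sqrt n$ on minrank appear in [4] and [5]. Golovnev, Regev and Weinstein [2] obtained the order $n/\log n$ over fields of polynomial size, by passing to a submatrix with sparse row and column bases. Alon, Balla, Gishboliner, Mond and Mousset [3] extended this to arbitrary fields by counting zero patterns [6]. Nelson [7] showed how to count zero patterns over all fields at once. Our Appendix adapts these arguments to matrices whose nonzero diagonal has been permuted. For vector linear codes of unrestricted block length over a fixed field, multiplicativity of the fractional Haemers bound [8] gives only $\sqrt n$ in expectation at edge probability $1/2$.

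Algebraic dependence can be linearized in characteristic zero [9]. In positive characteristic there are algebraic matroids that are linear over no field [10]. Raising coordinates to powers of $p$ before differentiating is an idea of Lindström [11]. Bollen, Draisma and Pendavingh [12] organized the resulting tangent spaces into Frobenius flocks, and Cartwright [13] described the associated valuation through the exponents of circuit polynomials. Lemma 5.2 below amounts to selecting one member of such a flock.

The selection uses the duality of the assignment problem [14]. Its use to expose a matrix of leading coefficients follows Murota [15]. What is new here is the combination of this selection with a rank bound that tolerates a permuted diagonal, and the resulting coding theorems.

## III. PRELIMINARIES

### A. Notation

We write $[n]=\{1,\dots,n\}$ and $x_A=(x_j)_{j\in A}$. Capital letters $X_j$ and $Y_j$ denote indeterminates, and the degree of a polynomial is its total degree. The *term rank* $\nu(M)$ of a matrix $M$ is the largest number of nonzero entries of which no two share a row or a column.

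### B. Degrees of Varieties

Varieties are affine and are taken over an algebraically closed field. The degree of a closed set is the sum of the degrees of its irreducible components. We use two facts from [16]. First, Bézout's inequality states that $\deg(V\cap W)\le\deg V\cdot\deg W$. Second, the closure of a coordinate projection of $V$ has degree at most $\deg V$.

Let $W$ be irreducible, and let $V\subseteq W$ be cut out by finitely many polynomials of degree at most $\delta$, where $\delta\ge1$. Then

$$\sum_Z\deg Z\cdot\delta^{\dim Z}\le\deg W\cdot\delta^{\dim W},\tag{1}$$

where $Z$ ranges over the irreducible components of $V$. Indeed, one polynomial either vanishes on an irreducible piece, or replaces it by pieces of one lower dimension whose total degree is at most $\delta$ times as large. After all the polynomials have been imposed, every component of $V$ is one of the pieces. Applying (1) to the polynomials $X_j^q-X_j$ gives

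$$|W\cap\mathbb F_q^n|\le\deg W\cdot q^{\dim W}.\tag{2}$$

We also use Perron's theorem [17]. If $B_1,\dots,B_{n+1}$ are nonconstant polynomials in $n$ variables over a field, then $A(B_1,\dots,B_{n+1})=0$ for some nonzero polynomial $A$ of weighted degree at most $\prod_k\deg B_k$. Here the $k$th variable of $A$ has weight $\deg B_k$.

### C. Assignment Duality

An *ordered group* is a group with a total order that is invariant under left and right multiplication. It need not be abelian. The next lemma is the Hungarian method [14] in this setting.

**Lemma 3.1.** Let $\mathcal B\subseteq[t]\times[t]$ contain a perfect matching, and let $c_{ij}$, $(i,j)\in\mathcal B$, belong to an ordered group. There are group elements $\alpha_i,\beta_j$ such that $\alpha_ic_{ij}\beta_j\ge1$ on $\mathcal B$, with equality on some perfect matching.

*Proof.* Call $(\alpha,\beta)$ feasible if all the inequalities hold, and call a position tight if equality holds there. The choice $\beta_j=1$, $\alpha_i=(\min_jc_{ij})^{-1}$ is feasible.

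Let $\mu$ be a largest matching that is tight for some feasible pair, and suppose that row $i_0$ is unmatched. Consider paths from $i_0$ that go from rows to columns along tight positions, and from columns to rows along $\mu$. Let $I$ and $J$ be the rows and columns they reach. Among feasible pairs for which $\mu$ is tight, choose one that maximizes $|J|$.

Every column in $J$ is matched, since otherwise $\mu$ could be enlarged. Hence $|I|=|J|+1$. As $\mathcal B$ contains a perfect matching, it meets $I\times J^c$. Let $\gamma$ be the least value of $\alpha_ic_{ij}\beta_j$ on this intersection. None of these positions is tight, so $\gamma>1$.

Replace $\alpha_i$ by $\gamma^{-1}\alpha_i$ for $i\in I$, and $\beta_j$ by $\beta_j\gamma$ for $j\in J$. Values on $I\times J$ are conjugated, values on $I^c\times J$ increase, and values on $I^c\times J^c$ are unchanged. Values on $I\times J^c$ remain at least $1$, and one of them becomes tight. The new pair is feasible, it preserves $\mu$ and all the paths, and it reaches a new column. This is a contradiction. ∎

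## IV. SYSTEM MODEL

The messages $x_1,\dots,x_n$ are independent and uniform on $\mathbb F_q$. Receiver $i$ wants $x_i$ and knows $x_{N(i)}$, where $N(i)\subseteq[n]\setminus\{i\}$ is its neighborhood in a possibly directed graph $G$. We put $N[i]=N(i)\cup\{i\}$.

**Definition 4.1.** A code of length $\ell$ consists of an encoder on $\mathbb F_q^n$ taking at most $q^\ell$ values, together with one decoder per receiver. Decoder $i$ maps the broadcast word and $x_{N(i)}$ to an estimate of $x_i$ or to an error symbol. The probability that all receivers are correct is denoted by $P_c$.

Let $G(n,\rho)$ be the undirected random graph with edge probability $\rho$, and let $\bar\chi(G)$ be the clique cover number. For fixed $\rho\in(0,1)$, Bollobás [18] showed that with high probability

$$\bar\chi(G(n,\rho))=(1+o(1))\frac{n\log(1/\rho)}{2\log n}.\tag{3}$$

The clique covering code is linear and has coefficients $0$ and $\pm1$. It belongs to every class considered below, so (3) supplies the direct part of each result. The converses are expressed through the following parameter.

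**Definition 4.2.** A matrix whose rows and columns are indexed by subsets of $[n]$ is *supported on $G$* if $M_{ij}=0$ whenever $j\notin N[i]$. Let $g(G)$ be the maximum of $\nu(M)/\operatorname{rank}M$ over all fields and all nonzero matrices supported on $G$.

No condition is imposed on the diagonal.

**Theorem 4.1.** Let $n\ge2$ and $0<\rho<1$. With probability at least $1-1/(n-1)$,

$$g(G(n,\rho))\le1+\frac{36\log n}{\log(1/\rho)}.\tag{4}$$

*Proof.* See the Appendix. ∎

For fixed $\rho$, (3) and (4) give $\bar\chi(G)\le(18+o(1))\,n/g(G)$ with high probability. All remaining arguments are deterministic. Their conclusions therefore hold on the single event (4), simultaneously for all fields, degrees and codes.

## V. ALGEBRAIC CODES

We first consider codes defined over an arbitrary field $K$.

**Definition 5.1.** An *algebraic code* of length $\ell$ is a list $f=(f_1,\dots,f_\ell)$ of elements of the algebraic closure of $K(X_1,\dots,X_n)$ such that each $X_i$ is algebraic over $K(f,X_{N(i)})$.

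The encoder may use polynomials, rational functions and roots of polynomial equations, all of unrestricted degree. A receiver need only narrow its message down to finitely many candidates.

**Theorem 5.1.** Over every field, $G$ has an algebraic code of length $\bar\chi(G)$. Conversely, every algebraic code for $G$ has length at least $n/g(G)$. For fixed $\rho\in(0,1)$, the optimal algebraic length on $G(n,\rho)$ is therefore $\Theta(n/\log n)$ with high probability.

The converse rests on the following lemma, which is also used in Section VII.

**Lemma 5.2.** Let $K\subseteq L$ be algebraically closed fields, and let $\xi_1,\dots,\xi_n\in L$. If each $\xi_i$ is algebraic over $K(\xi_{N(i)})$, then

$$n-\operatorname{trdeg}_KK(\xi)\ge n/g(G).\tag{5}$$

*Proof.* We find one relation for each receiver, change coordinates, and differentiate.

*Local relations:* Choose a minimal $A_i\subseteq N(i)$ such that $\xi_i$ is algebraic over $K(\xi_{A_i})$, and put $C_i=A_i\cup\{i\}$. The elements $\xi_{A_i}$ are algebraically independent. The relations among $\xi_{C_i}$ thus form a prime ideal of height one, generated by an irreducible polynomial $P_i$ that involves $X_i$.

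In characteristic zero, $\partial P_i/\partial X_i$ is nonzero and has smaller degree than $P_i$, so it does not vanish at $\xi$. In that case set $\eta=\xi$, $Q_i=P_i$ and $\sigma(i)=i$, and go to the last step. Assume now that the characteristic is $p>0$.

*Change of coordinates:* Let $\mathcal B$ be the set of pairs $(i,j)$ such that $X_j$ occurs in $P_i$. It contains the diagonal. For $(i,j)\in\mathcal B$, let $c_{ij}$ be the largest integer such that $p^{c_{ij}}$ divides every exponent of $X_j$ in $P_i$. Lemma 3.1, applied to the additive group $\mathbb Z$, gives integers $\alpha_i,\beta_j$ and a permutation $\sigma$ such that

$$\alpha_i+c_{ij}+\beta_j\ge0\ \text{ on }\mathcal B,\qquad\text{with equality at }j=\sigma(i).\tag{6}$$

Put $\eta_j=\xi_j^{\,p^{-\beta_j}}$. Writing $P_i=\sum_a\kappa_a\prod_jX_j^{a_j}$, define

$$Q_i(Y)=\sum_a\kappa_a^{\,p^{\alpha_i}}\prod_jY_j^{\,a_jp^{\alpha_i+\beta_j}}.\tag{7}$$

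The required $p$th roots exist and are unique in $K$ and $L$. By (6), the exponents of the $Y_j$ are nonnegative integers, so $Q_i$ is a polynomial. It satisfies

$$Q_i(\eta)=P_i(\xi)^{p^{\alpha_i}}=0.$$

The equality in (6) shows that some exponent of $Y_{\sigma(i)}$ in $Q_i$ is not divisible by $p$. Hence $\partial Q_i/\partial Y_{\sigma(i)}$ is a nonzero polynomial.

*Nonvanishing at $\eta$:* Taking $p$th powers or roots does not change algebraic dependence. The relations among $\eta_{C_i}$ are therefore also generated by one irreducible polynomial $R_i$. We claim that $Q_i$ is a constant multiple of $R_i$.

Let $\phi$ be the injective homomorphism that substitutes $X_j^{p^{-\beta_j}}$ for $Y_j$, with values in the ring of polynomials whose exponents have $p$-power denominators. Then $\phi(Q_i)=P_i^{p^{\alpha_i}}$. Let $R$ be any irreducible factor of $Q_i$. For large $k$, the elements $\phi(R)^{p^k}$ and $\phi(Q_i/R)^{p^k}$ are ordinary polynomials with product $P_i^{p^{\alpha_i+k}}$. Unique factorization gives

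$$\phi(R)^{p^k}=\kappa P_i^{\,e}$$

for a nonzero constant $\kappa$ and an integer $e\ge1$. Evaluating at $\xi$ shows that $R(\eta)=0$, so $R$ is proportional to $R_i$.

It follows that $Q_i$ is proportional to $R_i^{e'}$ for some $e'$, and that $ee'=p^{\alpha_i+k}$. Thus $e'$ is a power of $p$. Since $Q_i$ has a nonzero partial derivative, $e'=1$, which proves the claim. The polynomial $\partial Q_i/\partial Y_{\sigma(i)}$ is nonzero and has smaller degree than $R_i$, so it does not vanish at $\eta$.

*Rank of the Jacobian:* Let $M_{ij}=(\partial Q_i/\partial Y_j)(\eta)$. This matrix is supported on $G$, and every $M_{i,\sigma(i)}$ is nonzero. Hence $\nu(M)=n$ and $\operatorname{rank}M\ge n/g(G)$.

On the other hand, the differentials $d\eta_1,\dots,d\eta_n$ span the space of Kähler differentials of $K(\eta)/K$. Since $K$ is perfect, this space has dimension $\operatorname{trdeg}_KK(\eta)=\operatorname{trdeg}_KK(\xi)$. Every row of $M$ gives a relation $\sum_jM_{ij}\,d\eta_j=0$. Therefore $\operatorname{rank}M\le n-\operatorname{trdeg}_KK(\xi)$, and (5) follows. ∎

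*Proof of Theorem 5.1.* Clique covering proves the direct part. For the converse, let $K'$ be the algebraic closure of $K(f)$ inside that of $K(X)$. Each $X_i$ is algebraic over $K'(X_{N(i)})$, and $\operatorname{trdeg}_{K'}K'(X)\ge n-\ell$. Lemma 5.2, with base field $K'$ and $\xi=X$, gives $\ell\ge n/g(G)$. The last assertion follows from (3) and (4). ∎

We illustrate why a permutation is needed. In characteristic two, take

$$N(1)=\{2,3\},\qquad N(2)=\{1,4\},\qquad N(3)=N(4)=\{1,2\},$$

and broadcast

$$f_1=X_1^2+X_2+X_3,\qquad f_2=X_1+X_2^2+X_4.$$

Receivers 1 and 3 use $f_1$, and receivers 2 and 4 use $f_2$. Here $c_{11}=c_{22}=1$ and $c_{12}=c_{21}=0$. Making both $(1,1)$ and $(2,2)$ tight would require $\alpha_1+\alpha_2+\beta_1+\beta_2=-2$, whereas the other two positions force this sum to be nonnegative. No change of coordinates of the form above restores both diagonal entries. The Jacobian nevertheless has rank two and term rank four, through the matching that exchanges messages 1 and 2.

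## VI. POLYNOMIAL ENCODERS WITH ARBITRARY DECODERS

We now return to finite alphabets. The next theorem makes no assumption on the decoders or on the characteristic.

**Theorem 6.1.** Let the encoder be given by $\ell$ polynomials over $\mathbb F_q$ of degree at most $\delta$, where $\delta\ge1$. If $\ell<n/g(G)$, there is a receiver whose probability of correct decoding is at most

$$\frac{(n+1)\,\delta^{2\ell}}{q},\tag{8}$$

whatever decoder it uses.

*Proof.* Put $K=\overline{\mathbb F}_q$ and $\Delta=\delta^\ell$, and let $f$ be the encoder. By Theorem 5.1, some $X_i$ is transcendental over $K(f,X_{N(i)})$.

Choose $S\subseteq[\ell]$ so that $(X_{N(i)},f_S)$ is a transcendence basis of this field, and let $t$ be its size. Choose $T\subseteq[n]$ so that

$$B=(X_{N(i)},\,f_S,\,X_i,\,X_T)$$

is a transcendence basis of $K(X)$. Then $|T|=n-t-1$, and the degrees of the $n$ polynomials in $B$ have product at most $\Delta$.

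*Exceptional inputs:* For each $j$, Perron's theorem gives a nonzero relation $A_j(B,X_j)=0$ of weighted degree at most $\Delta$. The relation involves its last variable, because $B$ is algebraically independent. Let $a_j$ be its leading coefficient in that variable. Then $a_j(B(X))$ is a nonzero polynomial of degree at most $\Delta$.

Call $x\in\mathbb F_q^n$ exceptional if $a_j(B(x))=0$ for some $j$. By the Schwartz–Zippel bound, at most $n\Delta q^{n-1}$ inputs are exceptional. If $x$ is not exceptional, each coordinate on the fiber $B^{-1}(B(x))\subseteq K^n$ satisfies a fixed nonzero univariate equation. This fiber is finite, and Bézout's inequality bounds its size by $\Delta$.

*Observations:* Receiver $i$ observes $(f(x),x_{N(i)})$. The closure of the image of this map is irreducible of dimension $t$. It is the closure of a coordinate projection of the graph of $f$, so its degree is at most $\Delta$. By (2), there are at most $\Delta q^t$ possible observations.

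*Correctly decoded inputs:* When receiver $i$ is correct, its observation determines $x_i$. The observation and $x_T$ then determine $B(x)$. The number of correctly decoded inputs that are not exceptional is thus at most

$$\Delta q^t\cdot q^{n-t-1}\cdot\Delta=\Delta^2q^{n-1}.$$

Adding the exceptional inputs and dividing by $q^n$ gives the bound $(n\Delta+\Delta^2)/q$, which implies (8). ∎

In particular, when $q\ge2(n+1)\delta^{2n}$, success probability above $1/2$ requires $\ell\ge n/g(G)$. For $q=2^m$, this permits encoder degrees that grow exponentially with the message length $m$.

## VII. ARBITRARY ENCODERS WITH DECODERS OF LIMITED DEGREE

We next remove every assumption on the encoder. The decoders may depend on the broadcast word in any way. Only their dependence on the side information is restricted.

**Definition 7.1.** Decoder $i$ has *degree at most $\delta$* if, for each broadcast word $y$, there is a polynomial $P_{i,y}\in\overline{\mathbb F}_q[X_{N[i]}]$ of degree at most $\delta$ with the following property. Whenever the decoder outputs an estimate from $y$ and side information $a$, the univariate polynomial $P_{i,y}(X_i,a)$ is nonzero and has that estimate as a root.

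The rule for selecting a root is unrestricted. The definition covers rational decoding formulas and the inversion of inseparable maps.

**Theorem 7.1.** Suppose that all decoders have degree at most $\delta$, where $1\le\delta\le q$. For every encoder of length $\ell$,

$$P_c\le q^{\ell}\left(\frac{\delta}{q}\right)^{n/g(G)}.\tag{9}$$

Consequently, if $\delta\le q^{1-\epsilon}$ and $P_c\ge1/2$, then $\ell\ge\epsilon n/g(G)-1$.

*Proof.* Fix $y$, and let $\mathcal C_y$ be the set of inputs that are encoded as $y$ and decoded correctly by every receiver. This set lies in the common zero set $V$ of $P_{1,y},\dots,P_{n,y}$.

Let $Z$ be an irreducible component of $V$ containing a point $x\in\mathcal C_y$, and let $\xi_1,\dots,\xi_n$ be the coordinate functions on $Z$. View $P_{i,y}$ as a polynomial in $X_i$. By Definition 7.1, one of its coefficients is nonzero at $x_{N(i)}$, and is therefore a nonzero function on $Z$. Thus $\xi_i$ is algebraic over $\overline{\mathbb F}_q(\xi_{N(i)})$ for every $i$. Lemma 5.2 gives $\dim Z\le n-n/g(G)$.

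Summing over the components that meet $\mathcal C_y$, we obtain

$$
\begin{aligned}
|\mathcal C_y|&\le\sum_Z\deg Z\cdot q^{\dim Z}\\
&\le(q/\delta)^{\,n-n/g(G)}\sum_Z\deg Z\cdot\delta^{\dim Z}\\
&\le q^n(\delta/q)^{n/g(G)}.
\end{aligned}
$$

The first line follows from (2), the second from the dimension bound and $\delta\le q$, and the third from (1) with $W$ the whole affine space. There are at most $q^\ell$ broadcast words, which proves (9). ∎

Theorem 7.1 also applies to vector linear codes. Identify messages in $\mathbb F_p^m$ with elements of $\mathbb F_q$, where $q=p^m$. In a zero-error vector linear code, receiver $i$ extracts from the broadcast word a quantity

$$\sum_{j\in N[i]}L_{ij}(x_j),\tag{10}$$

where the maps $L_{ij}$ are $\mathbb F_p$-linear and $L_{ii}$ is invertible. Each such map has a unique expression $\sum_{k=0}^{m-1}a_kX^{p^k}$. Let $\mathcal E_i\subseteq\mathbb Z/m\mathbb Z$ be the set of indices $k$ that occur in the maps of receiver $i$.

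**Corollary 7.2.** Let $0\le e\le m-1$. If each $\mathcal E_i$ lies in a cyclic interval of $e+1$ indices, then the rate of the code, in transmitted symbols per message symbol, satisfies

$$\ell\ge\left(1-\frac em\right)\frac n{g(G)}.\tag{11}$$

In particular, if $|\mathcal E_i|\le s$ for every $i$, then $\ell\ge n/(s\,g(G))$.

*Proof.* Raise (10) to a suitable power of $p$ and reduce modulo the polynomials $X_j^q-X_j$. This rotates $\mathcal E_i$ into $\{0,\dots,e\}$. The result is a decoding equation of degree at most $p^e$ in which the polynomial in $X_i$ is nonzero. Apply (9) with $P_c=1$ and $\delta=p^e$.

For the last assertion, a set of at most $s$ indices has a cyclic gap of at least $m/s$ between two consecutive members. We may therefore take $m-e\ge m/s$. ∎

Restricting an arbitrary block code to one coordinate per message gives only $\ell\ge n/(m\,g(G))$, which deteriorates with the block length. With $e\le(1-\epsilon)m$, the bound (11) is independent of $m$. Each block still ranges over a Gabidulin code [19], with $(e+1)m$ of the $m^2$ parameters of a general linear map.

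## VIII. LINEAR CODES OVER DIVISION RINGS

Finally, we allow the coefficients of a linear code to be noncommuting. The minrank of $G$ over a division ring $\mathbb D$ is the least rank of an $n\times n$ matrix over $\mathbb D$ that is supported on $G$ and has a nonzero diagonal.

A *valuation* on $\mathbb D$ is a homomorphism $\omega$ from $\mathbb D\setminus\{0\}$ onto an ordered group such that

$$\omega(a+b)\ge\min\{\omega(a),\omega(b)\}$$

whenever $a$, $b$ and $a+b$ are nonzero. Zero and the elements with $\omega\ge1$ form a ring $\mathcal O$. Zero and the elements with $\omega>1$ form its maximal ideal $\mathfrak m$.

**Theorem 8.1.** Suppose that $\mathbb D$ has a valuation for which $\mathcal O/\mathfrak m$ is commutative. Then every matrix $M$ over $\mathbb D$ that is supported on $G$ satisfies $\operatorname{rank}M\ge\nu(M)/g(G)$. In particular, the minrank of $G$ over $\mathbb D$ lies between $n/g(G)$ and $\bar\chi(G)$.

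*Proof.* Pass to a square submatrix on which $\nu(M)$ nonzero entries form a perfect matching. Apply Lemma 3.1 to the values $c_{ij}=\omega(M_{ij})$ of its nonzero entries. Choose $a_i,b_j\in\mathbb D$ with $\omega(a_i)=\alpha_i$ and $\omega(b_j)=\beta_j$.

The matrix $M'=(a_iM_{ij}b_j)$ has the same rank as the submatrix, and its entries lie in $\mathcal O$. Its reduction modulo $\mathfrak m$ is a matrix over a field. This reduction is supported on $G$ and is nonzero on a perfect matching. It therefore has at least $\nu(M)/g(G)$ linearly independent rows.

The corresponding rows of $M'$ are independent over $\mathbb D$. Otherwise, take a nontrivial left linear relation among them and multiply it on the left by the inverse of a nonzero coefficient of least value. All coefficients then lie in $\mathcal O$ and one equals $1$. Reduction modulo $\mathfrak m$ gives a nontrivial relation among the reduced rows, a contradiction. The upper bound is given by clique covering. ∎

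The hypothesis holds for every division subring of a twisted Mal'cev–Neumann series ring over a commutative field, with $\omega$ the least element of the support [20]. These include the fraction fields of skew polynomial rings $K[t;\sigma]$, where $\sigma$ is an automorphism of $K$, and of quantum tori. They also include the free skew fields [21]. The hypothesis holds as well for the fraction fields of Weyl algebras and of enveloping algebras of finite-dimensional Lie algebras, through their degree filtrations [20]. Over all of these rings, the minrank of $G(n,\rho)$ is $\Theta(n/\log n)$ for fixed $\rho\in(0,1)$.

## IX. CONCLUSIONS

We have determined the order of the optimal algebraic index code on a dense random graph, in every characteristic and without a degree restriction. It is the order achieved by clique covering. The same order is necessary for polynomial encoders over large fields with arbitrary decoders, for arbitrary encoders with decoders of degree at most $q^{1-\epsilon}$, and for linear codes over valued division rings with commutative residue field.

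In each case, the code yields a matrix over a commutative field that respects the side information and is nonzero on a perfect matching. The unrestricted question of Lubetzky and Stav is left open. Theorem 7.1 shows that any code of length $o(n/\log n)$ must, under every choice of field structure on its alphabet, have a decoder of degree at least $q^{1-o(1)}$.

## APPENDIX: PROOF OF THEOREM 4.1

We begin with a variant of Nelson's bound on zero patterns [7].

**Lemma A.1.** Let $h_1,\dots,h_m$ be integer polynomials in $v$ variables. Suppose that each has degree at most $d$, and that the absolute values of its coefficients sum to at most $H$, where $H\ge1$. As $z$ ranges over all points over all fields, the number of sets $\{j:h_j(z)\ne0\}$ is at most

$$(md+1)^v(1+m\log_2H).$$

*Proof.* List these sets as $S_1,\dots,S_k$ in order of nonincreasing size, and put $\Pi_a=\prod_{j\in S_a}h_j$. At a point realizing $S_a$, the polynomial $\Pi_a$ is nonzero and all earlier products vanish. Thus $\Pi_a$ is not an integer combination of its predecessors.

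View the products as vectors in $\mathbb Z^D$, where $D=(md+1)^v$. Each has Euclidean norm at most $H^m$, and the initial segments generate a strictly increasing chain of lattices. A step that raises the rank multiplies the covolume by at most $H^m$, and there are at most $D$ such steps. Every other step at least halves the covolume. The covolume starts at $1$ and is never less than $1$. Hence $k\le D+Dm\log_2H$. ∎

Let $g_0$ be the right side of (4). Suppose that a nonzero matrix $M$ supported on $G$, over some field, has $\nu(M)>g_0\operatorname{rank}M$. Following [2], we extract a submatrix with sparse bases and count its possible supports.

*Choice of a submatrix:* Fix $\nu(M)$ nonzero entries forming a matching. Each nonempty subset of this matching determines a square submatrix. Choose one, $M'$, that minimizes the ratio $\theta=r/t$ of its rank $r$ to its size $t$. Then $\theta<1/g_0$. By minimality, any $u$ rows of $M'$ have rank at least $\theta u$, and the same holds for columns. Let $s$ be the number of nonzero entries of $M'$.

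*Sparse bases:* Order the rows by their numbers of nonzero entries, $w_1\le\dots\le w_t$. Let $r_u$ be the rank of the first $u$ rows, with $r_0=0$. Then $r_u\ge\theta u$ and $r_t=\theta t$. The number of nonzero entries in the greedy row basis is

$$\sum_{u=1}^tw_u(r_u-r_{u-1})=w_tr_t-\sum_{u<t}r_u(w_{u+1}-w_u)\le\theta\sum_{u=1}^tw_u=\theta s.$$

The same argument applies to the columns. Both bases thus have at most $w=\lfloor\theta s\rfloor$ nonzero entries.

*Size of the support:* Identify each row with its matched column, and order these indices uniformly at random. Keep an index if it precedes all the other indices in the support of its row. The kept indices give a triangular submatrix with nonzero diagonal. Taking expectations,

$$r\ge\sum_u\frac1{w_u}\ge\frac{t^2}{s}.$$

It follows that $\theta s\ge t$, so $w\ge t\ge1$. Also $s>g_0\theta s\ge g_0w$.

In the original labeling, at most $t$ positions of the support have the form $(i,i)$. The support therefore requires at least $(g_0-1)w/2$ distinct edges of $G$. A fixed support of this kind is present in $G(n,\rho)$ with probability at most

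$$\rho^{(g_0-1)w/2}=n^{-18w}.\tag{12}$$

*Number of supports:* Let $R$ and $C$ be the row and column bases. There are at most $n^{4w}$ choices for their two supports in $[n]^2$. Since $M'$ has no zero row or column, these supports determine its row and column sets, as well as the indices of the bases.

The intersection $A$ of the two bases is invertible, and

$$\det(A)\,M'=C\operatorname{adj}(A)\,R.$$

The right side has at most $n^2$ entries. Each is an integer polynomial in the at most $2w$ nonzero entries of the bases. Its degree is at most $n+1$, and the absolute values of its coefficients sum to at most $(n+1)^{n+1}$. By Lemma A.1, the number of possible supports of $M'$, over all fields, is at most

$$n^{4w}\,(n^3+n^2+1)^{2w}\left(1+n^2(n+1)\log_2(n+1)\right)\le n^{4w}\cdot n^{8w}\cdot n^5\le n^{17w}.\tag{13}$$

Combining (12) and (13),

$$\Pr\{g(G(n,\rho))>g_0\}\le\sum_{w\ge1}n^{-w}=\frac1{n-1}.\qquad∎$$
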